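# The Callias index theorem over C\*-algebras from one invertible operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cecchini proved that a Callias-type operator with coefficients in a C\*-algebra has the same index as a Dirac operator on a closed hypersurface. He deduced a codimension one obstruction to complete metrics of positive scalar curvature. We give a short proof. After one linear homotopy of the potential, we couple the two operators by a Gaussian and check that the resulting $2\times2$ operator is invertible. No cutting and pasting, product metric or Kasparov product is needed.

## 1. Statements and previous work

### The setting

Let $A$ be a complex unital C\*-algebra. It may be $\mathbb Z/2$-graded, which is useful only in §5. Let $M$ be a complete Riemannian manifold, and let $W\to M$ be a graded Dirac bundle of finitely generated projective Hilbert $A$-modules. Thus $W$ has an even metric connection $\nabla$ and a parallel, odd, skew-adjoint Clifford multiplication $c$ with $c(\xi)^2=-|\xi|^2$.

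Let $D=c\circ\nabla+\Psi$, where $\Psi$ is a smooth odd self-adjoint endomorphism. Fix a parallel odd self-adjoint involution $\epsilon$ that anticommutes with $c$ and $\Psi$.

A *potential* is a smooth even self-adjoint endomorphism $\Phi$ commuting with $c$ and $\epsilon$. Then $[D,\Phi]$ is an endomorphism, and $P=D+\epsilon\Phi$ satisfies
$$P^2=D^2+Z(\Phi),\qquad Z(\Phi):=\Phi^2-\epsilon[D,\Phi].\tag{1}$$
Call $\Phi$ *admissible* if $Z(\Phi)\ge m$ outside a compact set $K$, for some constant $m>0$. No upper bounds on $\Phi$, $\Psi$ or the curvature are assumed. Since $2\Phi^2=Z(\Phi)+\epsilon Z(\Phi)\epsilon$, outside $K$ we have
$$\Phi^2\ge m,\qquad Z(\lambda\Phi)=\lambda Z(\Phi)+(\lambda^2-\lambda)\Phi^2\ge\lambda^2m\quad(\lambda\ge1).\tag{2}$$

Suppose $M=M_-\cup_NM_+$, where $M_-$ is compact, has boundary $N$, and contains $K$ in its interior. Let $\nu$ be the unit normal pointing into $M_+$. Near $N$, let $p$ be the positive spectral projection of $\Phi$. The even self-adjoint involution $\Gamma=\epsilon\,c(\nu)$ commutes with $p$ and with $c(T^*N)$. Hence
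$$W_N=\{v\in W|_N:\ pv=v,\ \Gamma v=v\},$$
with the projected connection, is a graded Dirac bundle on $N$. Let $D_N$ be its Dirac operator.

Write $H^2$ for the completion of $C_c^\infty(W)$ in the inner product $\sum_{k=0}^2\langle P^ks,P^ks'\rangle$.

**Theorem 1.** *Let $\Phi$ be admissible.*

*(a) There is a nonnegative $f\in C_c^\infty(M)$ such that $P^2+f\colon H^2\to L^2(W)$ has a bounded adjointable inverse. The operator $P(P^2+f)^{-1/2}$ defines a class $\operatorname{ind}P\in KK(\mathbb C,A)$ independent of $f$.*

*(b) $\operatorname{ind}P=\operatorname{ind}D_N$.*

For trivially graded $A$ we have $KK(\mathbb C,A)=K_0(A)$, and Theorem 1 contains Cecchini's Callias-type theorem [Cec]. Indeed, given his admissible quadruple $(\Sigma,D,\Phi,V)$, take $W=(\Sigma\otimes V)\oplus(\Sigma\otimes V)$ with the first summand even. Take as Dirac-type operator, involution and potential
$$\begin{pmatrix}0&D_V\\D_V&0\end{pmatrix},\qquad\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad\begin{pmatrix}\Phi_V&0\\0&\Phi_V\end{pmatrix}.$$
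Then $P$ is his $P_V$, and his condition $\Phi^2\ge m+\|[D,\Phi]\|$ implies admissibility. Also $\Gamma=\operatorname{diag}(\alpha,-\alpha)$, where $\alpha=-ic(\nu)$ is his grading of $\Sigma|_N$. So $W_N=(\Sigma_{N+}^+\oplus\Sigma_{N+}^-)\otimes V$. The operator $D_N$ is his $D_{N+,V_N}$ up to a term of order zero, which does not affect the index.

**Theorem 2** ([Cec, Theorem A]). *Let $M$ be a connected spin manifold without boundary. Let $N\subset M$ be a closed connected hypersurface with trivial normal bundle such that $\pi_1N\to\pi_1M$ is injective. Suppose $M$ has a complete metric with $\operatorname{scal}\ge0$ everywhere and $\operatorname{scal}>0$ along $N$. Then the Rosenberg index $\alpha(N)\in K_{\dim N}(C^*\pi_1N)$ vanishes, for both the reduced and the maximal group C\*-algebra.*

### Previous proofs

For $A=\mathbb C$, the index formula is due to Callias [Cal], Anghel [Ang] and Bunke [Bun]. Kucerovsky [Kuc] gave a short proof using the Kasparov product.

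Cecchini proved it for separable $A$. He deforms the geometry to a product near $N$ and uses Bunke's relative index theorem several times to pass to $N\times\mathbb R$. He then computes unbounded Kasparov products to reduce to Kucerovsky's result.

Van den Dungen [vdD] proved a version for $\sigma$-unital $A$ and operator-valued potentials. His proof also uses a relative index theorem, the cylinder and Kasparov products. The equivariant theorem of Guo, Hochs and Mathai [GHM] passes through the cylinder, as does the recent theorem of Hochs and Wang [HW] for noncompact hypersurfaces. Zeidler [Zei, Theorem A.1] treated the spin Dirac operator with a proper scalar potential over Real C\*-algebras, and obtained real and quantitative versions of Theorem 2.

### What is new

The contribution is the proof. We deform $P$ linearly to an operator $P_t$ and write down a map $J\colon L^2(W_N)\to L^2(W)$ such that
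$$Q=\begin{pmatrix}P_t&\sqrt t\,J\\ \sqrt t\,J^*&-D_N\end{pmatrix}\quad\text{satisfies}\quad Q^2\ge1\quad\text{for large }t.\tag{3}$$
The off-diagonal part is relatively compact, so $0=\operatorname{ind}Q=\operatorname{ind}P-\operatorname{ind}D_N$.

The manifold, the metric and $D$ are never changed. Two elementary estimates replace both the reduction to the cylinder and the computation on it. We quote no index theorem, and from $KK$-theory we need only the definition of the group. Separability, orientability and the parity of $\dim M$ play no role. For part (a), the short argument of §4 replaces the appendix of [Cec].

Several ideas are borrowed.

- Localization by a Gaussian is due to Witten [Wit] and Bismut–Lebeau [BL]. Braverman [Bra] used a Witten deformation to prove cobordism invariance. Su and Yi [SY] apply Gaussian localization to the Rosenberg index after deforming to an exact model.
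- Enlarging an operator to an invertible matrix is the method of Grushin problems [SZ]. Coupled operators like $Q$ are used in [A+] and [FM] to compare Wilson–Dirac operators with continuum Dirac operators.
- The argument of §4 is Chernoff's [Che].

To my knowledge, the proof of Theorem 1 through (3) has not appeared before.

## 2. Standard preliminaries

For $x$ in a Hilbert $A$-module, write $|x|^2=\langle x,x\rangle\in A$. Inequalities between such expressions refer to the order of $A$, and $\operatorname{Re}a=(a+a^*)/2$. As in a Hilbert space, $|Tx|^2\le\|T\|^2|x|^2$ for adjointable $T$, and
$$\pm2\operatorname{Re}\langle x,y\rangle\le\mu|x|^2+\mu^{-1}|y|^2\qquad(\mu>0).\tag{4}$$

We use the continuous functional calculus of regular self-adjoint operators [Lan, Chapters 9–10]. For such an operator $P$, call a bounded adjointable operator $B$ *$P$-compact* if $B(P+i)^{-1}$ is compact. Equivalently, $B\varphi(P)$ is compact for all $\varphi\in C_0(\mathbb R)$. By the resolvent identity, bounded self-adjoint perturbations of $P$ do not change this notion.

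### Elliptic theory

Let $P$ be $c\circ\nabla$ plus any smooth self-adjoint endomorphism, on a complete manifold. We quote two basic facts, which also underlie [Cec].

**(E1) Self-adjointness.** The closure of $P|_{C_c^\infty}$, again written $P$, is regular and self-adjoint ([Ebe, Theorem 1.14]; for twisted Dirac operators, [HPS]).

**(E2) Rellich lemma and local regularity** [MF]. Multiplication by a function in $C_c^\infty(M)$ is $P$-compact. A *compactly supported* element of $\operatorname{dom}P^2$ has Sobolev regularity two, so it is a limit of elements of $C_c^\infty$ in the graph norm of $P^2$.

We also use the Weitzenböck formula: $(c\circ\nabla)^2-\nabla^*\nabla$ is an endomorphism [LM, §II.8].

### The index

The following construction is standard; compare [Bun, Ebe]. Let $P$ be an odd regular self-adjoint operator on a countably generated graded Hilbert $A$-module $E$. Call $P$ *Fredholm* if there are a self-adjoint $P$-compact operator $f$ and a constant $m>0$ such that
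$$|Ps|^2+\langle s,fs\rangle\ge m|s|^2\tag{5}$$
on a core, and hence on $\operatorname{dom}P$.

Let $0<\eta<\sqrt m$. If $\varphi$ is real, continuous and supported in $[-\eta,\eta]$, then (5) gives $(m-\eta^2)\varphi(P)^2\le\varphi(P)f\varphi(P)$. So $\varphi(P)$ is compact. Put $\sigma(x)=x/\max(|x|,\eta)$. Then $\sigma(P)^2-1$ is compact, and we define
$$\operatorname{ind}P=[E,\sigma(P)]\in KK(\mathbb C,A).$$
Decreasing $\eta$ changes $\sigma(P)$ by a compact operator, so the class is independent of all choices. The first two properties below come directly from the construction of $KK$ [Bla, §17].

**(I1)** The index is additive under direct sums. The operator $-P$ on the oppositely graded module $E^{\mathrm{op}}$ has index $-\operatorname{ind}P$. If (5) holds with $f=0$, then $\sigma(P)^2=1$ and $\operatorname{ind}P=0$.

**(I2)** The evaluations at $0$ and $1$ of a Fredholm operator over $C([0,1],A)$ have the same index.

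**(I3)** If $B$ is odd, self-adjoint and $P$-compact, then $\operatorname{ind}(P+B)=\operatorname{ind}P$.

Indeed, $|(P+\tau B)s|^2\ge\frac12|Ps|^2-|Bs|^2$ for $\tau\in[0,1]$. So $P+\tau B$, acting on $C([0,1],E)$, satisfies (5) with $f/2+B^2$ and $m/2$. Now apply (I2).

**(I4)** The index agrees with Bunke's, which is the one used in [Cec]. That class is represented by the operator given on $\operatorname{dom}P$ by
$$P(P^2+f)^{-1/2}=\frac2\pi\int_0^\infty P(P^2+f+\lambda^2)^{-1}\,d\lambda.$$

To see this, note that $P^2+f$ is regular self-adjoint on $\operatorname{dom}P^2$ and is $\ge m$, hence invertible. With the compact operator $f_0=\max(\eta^2-P^2,0)$ in place of $f$, the formula gives $\sigma(P)$. The two integrands differ by
$$P(P^2+f_0+\lambda^2)^{-1}\,(f_0-f)\,(P^2+f+\lambda^2)^{-1}.$$
This operator is compact, is norm continuous in $\lambda$, and has norm at most $\eta^{-1}\|f_0-f\|(m+\lambda^2)^{-1}$. So $P(P^2+f)^{-1/2}$ is a compact perturbation of $\sigma(P)$.

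On a closed manifold we may take $f=1$, and we recover the Mishchenko–Fomenko index [Sch, §5].

Finally, if $\Phi$ is admissible, choose a nonnegative $f\in C_c^\infty(M)$ with $Z(\Phi)+f\ge m$ everywhere. By (1), (E1) and (E2), the operator $D+\epsilon\Phi$ is Fredholm with this $f$.

## 3. Proof of Theorem 1(b)

Throughout, $C$ denotes constants independent of $t$ and of the sections involved.

### Step 1. Deforming the potential

Choose a geodesic collar $N\times(-2\delta,2\delta)$ disjoint from $K$, with signed distance $r$ positive on $M_+$. Put $U=N\times(-\delta,\delta)$. Let $\beta\colon M\to[0,1]$ be smooth, compactly supported in the collar, and equal to $1$ on $U$. Define a potential
$$\Theta=\beta\,\bigl(rp-(1-p)\bigr)+(1-\beta)\cdot\begin{cases}\Phi&\text{on }M_+,\\-1&\text{on }M_-.\end{cases}$$
It equals $rp-(1-p)$ on $U$, and it equals $\Phi$ outside the compact set $K'=M_-\cup\operatorname{supp}\beta$.

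The potential $\Theta$ is invertible off $N$. On $M_-\setminus N$ it is negative. On the part of the collar where $r>0$, it is positive on $pW$ and negative on $(1-p)W$.

For $t\ge1$ put $P_t=D+t\epsilon\Theta$. Outside $K'$, the family $(1-\tau)\Phi+\tau t\Theta$, $\tau\in[0,1]$, has the form $\lambda\Phi$ with $\lambda\ge1$. By (2), it is an admissible potential on the bundle $W\otimes C[0,1]$ of $C([0,1],A)$-modules. So (I2) gives
$$\operatorname{ind}P_t=\operatorname{ind}P.\tag{6}$$

### Step 2. The map $J$

Identify $pW|_U$ with the pullback of $pW|_N$, using parallel transport for $p\nabla$ along the normal geodesics. The endomorphisms $\epsilon$ and $\Gamma=\epsilon\,c(dr)$ commute with $p$ and are parallel along these geodesics, so they become independent of $r$. Multiply sections by the square root of $d\mathrm{vol}_M/(dr\,d\mathrm{vol}_N)$. This gives an isometric embedding
$$L^2(U;pW)\subset L^2(\mathbb R)\otimes F,\qquad F=L^2(N;pW|_N),$$
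under which $\partial_r$ differs from $p\nabla_{\partial/\partial r}$ by a bounded term of order zero.

Comparing principal symbols gives $pDp=\epsilon\Gamma\partial_r+T_r$. Here $(T_r)_{|r|\le\delta}$ is a smooth family of first order operators on $N$, and $T_0-D_N$ has order zero on sections of $W_N$. Thus, for sections $u$ of $pW|_U$,
$$P_tu=\epsilon(\Gamma\partial_r+tr)u+T_ru+[D,p]u.\tag{7}$$
The last term has order zero because $p$ commutes with $c$.

Let $g(r)=(t/\pi)^{1/4}e^{-tr^2/2}$, so that
$$g'=-trg,\qquad\int g^2\,dr=1,\qquad\int r^2g^2\,dr=\frac1{2t}.$$
Fix $\chi\in C_c^\infty(-\delta,\delta)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define the even operator
$$J\colon L^2(W_N)\to L^2(W),\qquad Jv=\chi g\,v.$$
Its adjoint is $J^*s=\frac{1+\Gamma}2\int g\,\chi ps\,dr$.

**Lemma 3.** *Put $R=P_tJ-JD_N$. For large $t$ and all $v\in C^\infty(W_N)$,*
$$|Jv|^2\ge\tfrac12|v|^2,\qquad|Rv|^2\le C\bigl(t^{-1}|D_Nv|^2+|v|^2\bigr).$$

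*Proof.* The first inequality holds because $\int\chi^2g^2\,dr\to1$ as $t\to\infty$.

Since $\Gamma v=v$, we have $(\Gamma\partial_r+tr)(gv)=0$. So (7) gives
$$Rv=g\cdot\bigl(\chi'\epsilon v+\chi[D,p]v+\chi(T_0-D_N)v+\chi(T_r-T_0)v\bigr).$$
The first three terms in parentheses have order zero in $v$. The last has order one, with coefficients $O(r)$. None of them depends on $t$. Therefore
$$|Rv|^2\le C\int g^2\bigl(|v|^2+r^2|\nabla v|^2\bigr)\,dr=C\Bigl(|v|^2+\frac1{2t}|\nabla v|^2\Bigr).$$
Finally, the Weitzenböck formula on $N$ gives $|\nabla v|^2\le|D_Nv|^2+C|v|^2$. ∎

### Step 3. The lower bound

**Lemma 4.** *For large $t$ and all $s\in C_c^\infty(W)$,*
$$|P_ts|^2+t|J^*s|^2\ge\tfrac t{10}|s|^2.$$

*Proof.* Put $a=\chi p$, and write $s=u+w$ with $u=as$ and $w=(1-a)s$. The endomorphism $a$ commutes with $c$, $\epsilon$ and $\Theta$. So $[P_t,a]=[D,a]$ is bounded and independent of $t$. Since $a^2+(1-a)^2\le1$, it follows that
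$$|P_tu|^2+|P_tw|^2\le2|P_ts|^2+C|s|^2.\tag{8}$$

*The part $w$.* Outside $K'$ we have $Z(t\Theta)\ge t^2m$ by (2). On $K'$ we have $Z(t\Theta)\ge t^2\Theta^2-Ct$. Where $\chi=1$, the section $w$ takes values in $(1-p)W$, on which $\Theta^2=1$. The rest of $K'$ stays away from $N$, so there $\Theta^2$ is bounded below by a positive constant. Hence, by (1), for large $t$,
$$|P_tw|^2\ge\langle w,Z(t\Theta)w\rangle\ge t|w|^2.\tag{9}$$

*The part $u$.* This is a compactly supported section of $pW|_U$. On $U$ we have $[D,\Theta]=c(dr)p+(r+1)[D,p]$, and $p[D,p]p=0$. So (1) reads
$$|P_tu|^2=|Du|^2+\langle u,(t^2r^2-t\Gamma)u\rangle.$$
The Weitzenböck formula gives $|\nabla u|^2\le|(c\circ\nabla)u|^2+C|u|^2$. Absorbing terms of order zero by (4) with $\mu=\sqrt2-1$, we get
$$|\partial_ru|^2\le\sqrt2\,|\nabla u|^2+C|u|^2\le2|Du|^2+C|u|^2.$$
Since $t^2r^2-t\Gamma\ge-t$, the last two displays imply
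$$2|P_tu|^2\ge\langle u,Su\rangle-(t+C)|u|^2,\qquad S=-\partial_r^2+t^2r^2-t\Gamma.$$

Let $g_0=g,g_1,g_2,\dots$ be the orthonormal Hermite basis of $L^2(\mathbb R)$, with $(-\partial_r^2+t^2r^2)g_k=(2k+1)t\,g_k$. Put $u_k=\int g_ku\,dr\in F$. Then $J^*s=\frac{1+\Gamma}2u_0$. We have $2k+1-\Gamma\ge2$ for $k\ge1$, while $1-\Gamma=2-2\cdot\frac{1+\Gamma}2$. Parseval's identity in $L^2(\mathbb R)\otimes F$ therefore gives
$$\langle u,Su\rangle=t\sum_{k\ge0}\langle u_k,(2k+1-\Gamma)u_k\rangle\ge2t|u|^2-2t|J^*s|^2.$$
Hence
$$2|P_tu|^2+2t|J^*s|^2\ge(t-C)|u|^2.\tag{10}$$

Combining (8), (9) and (10), and using $|u|^2\le|s|^2$, we obtain
$$4|P_ts|^2+2t|J^*s|^2+C|s|^2\ge t\bigl(|u|^2+|w|^2\bigr)\ge\tfrac t2|s|^2.$$
Divide by $4$ and take $t$ large. ∎

### Step 4. The coupled operator is invertible

Let $Q$ be the operator (3) on $L^2(W)\oplus L^2(W_N)^{\mathrm{op}}$. Its off-diagonal part is bounded, odd and self-adjoint. By (E2), that part is compact relative to $P_t\oplus(-D_N)$, because $N$ is closed and $J^*$ factors through multiplication by $\chi$. So (I1), (I3) and (6) give
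$$\operatorname{ind}Q=\operatorname{ind}P-\operatorname{ind}D_N.$$

For $(s,v)$ in the core $C_c^\infty(W)\oplus C^\infty(W_N)$, expanding the squares gives
$$|Q(s,v)|^2=|P_ts|^2+t|J^*s|^2+|D_Nv|^2+t|Jv|^2+2\sqrt t\operatorname{Re}\langle s,Rv\rangle.$$
By (4), the last term is at least $-\frac t{20}|s|^2-20|Rv|^2$. Lemmas 3 and 4 now give
$$|Q(s,v)|^2\ge\frac t{20}|s|^2+\Bigl(1-\frac Ct\Bigr)|D_Nv|^2+\Bigl(\frac t2-C\Bigr)|v|^2\ge|s|^2+|v|^2$$
for large $t$. By (I1), $\operatorname{ind}Q=0$. This proves Theorem 1(b). ∎

## 4. Proof of Theorem 1(a)

Take $f$ as at the end of §2. In (I4) we saw that $P^2+f\colon\operatorname{dom}P^2\to L^2(W)$ is invertible and that $P(P^2+f)^{-1/2}$ represents $\operatorname{ind}P$.

Give $\operatorname{dom}P^2$ the inner product that defines $H^2$. Then $\Lambda=(1+P^2+P^4)^{1/2}$ is a unitary from $\operatorname{dom}P^2$ to $L^2(W)$. The operator
$$\Lambda(P^2+f)^{-1}=\Lambda(1+P^2)^{-1}\bigl(1+(1-f)(P^2+f)^{-1}\bigr)$$
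is bounded and adjointable on $L^2(W)$. Hence so is $(P^2+f)^{-1}\colon L^2(W)\to\operatorname{dom}P^2$.

It remains to show that the closed submodule $H^2$ is all of $\operatorname{dom}P^2$. We use finite propagation speed.

Let $s\in C_c^\infty(W)$. By completeness there is a smooth $h\colon M\to[0,1]$ with $|dh|\le\frac12$, equal to $0$ on $\operatorname{supp}s$ and to $1$ outside a compact set. For $\lambda>0$, the section $y(\tau)=e^{\lambda h}e^{i\tau P}s$ satisfies $y'=i(P-\lambda c(dh))y$. Thus $\|\frac d{d\tau}\langle y,y\rangle\|\le\lambda\|y\|^2$, and Gronwall's inequality gives $\|y(\tau)\|\le e^{\lambda/2}\|s\|$ for $|\tau|\le1$.

Choose $\varphi\in C_c^\infty(M,[0,1])$ with $h=1$ on $\operatorname{supp}(1-\varphi)$. Then
$$\|(1-\varphi)e^{i\tau P}s\|\le e^{-\lambda/2}\|s\|\qquad(|\tau|\le1).$$
Letting $\lambda\to\infty$ shows that $e^{i\tau P}s$ is supported in $\operatorname{supp}\varphi$ for $|\tau|\le1$.

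Now take $\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$, and put $G_k=\int\rho(\tau)e^{i\tau P/k}\,d\tau$ for $k\ge1$. This is a Schwartz function of $P$, so it is bounded from $L^2(W)$ to $\operatorname{dom}P^2$. It maps $C_c^\infty(W)$ to compactly supported elements, which lie in $H^2$ by (E2). By continuity it maps all of $L^2(W)$ into $H^2$.

For $s\in\operatorname{dom}P^2$ we have $G_ks\to s$ and $P^2G_ks=G_kP^2s\to P^2s$. Hence $s\in H^2$. ∎

## 5. Proof of Theorem 2

We follow Cecchini's deduction. Using Clifford-linear spinors, as in [Zei], treats all dimensions at once. Put $n=\dim N$ and $\pi=\pi_1N$.

**Reduction to a separating hypersurface.** Pass to the covering of $M$ with fundamental group $\pi$. It is complete and spin, and a neighbourhood of $N$ lifts to it. So we may assume that $\pi_1N\to\pi_1M$ is an isomorphism.

Every loop in $M$ can then be homotoped into $N$ and pushed off $N$ along the normal field. It therefore has even intersection number with $N$. Hence $N$ separates $M$.

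**The Dirac bundle.** Let $\mathrm{Cl}_n$ be the complex Clifford algebra on skew-adjoint generators $e_1,\dots,e_n$ with $e_j^2=-1$. With $e=e_{n+1}$, regard $\mathrm{Cl}_{n+1}=\mathrm{Cl}_n\oplus e\,\mathrm{Cl}_n$ as a free right Hilbert $\mathrm{Cl}_n$-module. The map
$$\epsilon(z)=(-1)^{\deg z}ze$$
anticommutes with left multiplication by vectors. It is the flip $x+ey\mapsto y+ex$, so it is an odd, self-adjoint, $\mathrm{Cl}_n$-linear involution.

Take $A=\mathrm{Cl}_n\otimes C^*\pi$ and
$$W=\bigl(P_{\mathrm{Spin}}M\times_{\mathrm{Spin}(n+1)}\mathrm{Cl}_{n+1}\bigr)\otimes\bigl(\widetilde M\times_\pi C^*\pi\bigr),\qquad D=c\circ\nabla.$$
Along $N$, use frames whose last vector is the unit normal $\nu$. Then $\Gamma=\epsilon\,c(\nu)$ acts by $x+ey\mapsto x-ey$. So the subbundle $\{\Gamma=1\}$ is the $\mathrm{Cl}_n$-linear spinor bundle of $N$, twisted by $\widetilde N\times_\pi C^*\pi$. By definition, its Dirac operator has index $\alpha(N)\in KK(\mathbb C,A)=K_n(C^*\pi)$.

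**The potential.** Choose a collar $M_-=N\times[-\delta,0]$ on which $\operatorname{scal}>0$, with $N=N\times\{0\}$ and $\nu$ pointing outward. Since $N$ separates, there are a smooth function $h\colon M\to[-1,1]$ and a compact set $K\subset\operatorname{int}M_-$ such that

- $h$ is locally constant with values $\pm1$ outside $K$;
- $h=1$ on $N$, and $h=-1$ on $N\times\{-\delta\}$.

For every $\lambda>0$, the potential $\Phi=\lambda h$ is admissible. Its positive projection is $1$ on $N$ and $0$ on the other component of $\partial M_-$. Theorem 1(b) gives $\operatorname{ind}P=\alpha(N)$.

On the other hand, the twisting bundle is flat, so $D^2=\nabla^*\nabla+\frac14\operatorname{scal}$ by the Lichnerowicz formula. With (1), this yields
$$|Ps|^2\ge\bigl\langle s,\bigl(\tfrac14\operatorname{scal}+\lambda^2h^2-\lambda|dh|\bigr)s\bigr\rangle.$$
The function in parentheses is at least $\lambda^2$ outside $K$. For small $\lambda$ it is also at least $\lambda^2$ on $K$. By (I1), $\alpha(N)=\operatorname{ind}P=0$. ∎

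Taking $M=N\times\mathbb R$ gives Cecchini's corollary on cylinders.
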